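\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assume}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}{\mathrm{av}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Coarse-graining of non-reversible slow-fast diffusions:\\ free energy estimates and the exact relation to averaging}
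\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A slow-fast diffusion can be reduced to its slow variable by averaging, or by taking conditional expectations under its invariant measure. Without reversibility this measure is unknown, and the two reductions can differ even as the scale ratio $\vep$ tends to zero. We determine when they agree, for fully coupled nonlinear systems with a periodic fast variable and any slow noise variance $\delta\in[0,1]$, under a controllability condition. The main result is a sharp pointwise estimate for $\delta=O(\vep)$: the squared distance between the conditional invariant measure and the equilibrium of the frozen fast dynamics is at most $C\vep$ times one plus the free energy. It yields a sharp error bound for the effective dynamics of a deterministic slow variable. We deduce that the two reductions agree if and only if the free energy is $o(1/\vep)$. If the averaged flow has a proper attractor, this happens exactly when $\delta/\vep\to\infty$. If it has none and the slow dimension is at most three, it always happens. We also prove the conjecture of Hartmann, Neureither and Sharma that a limiting marginal with full support implies agreement, and show that the converse is false.
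\end{abstract}

\section{Introduction}

In molecular dynamics and in climate modelling one wants a closed equation for a few slow variables of a large system. Two closures are in common use. Averaging \cite{FW} freezes the slow variable and integrates its coefficients against the equilibrium of the fast one. The effective dynamics of Legoll and Leli\`evre \cite{LL}, also called the projection method, integrates them against the invariant measure of the whole system, conditioned on the slow variable. The first closure is accurate on bounded time intervals when the scales are well separated. The second has the correct equilibrium by construction.

For reversible systems the two closures coincide. Hartmann, Neureither and Sharma \cite{HNS} observed that for non-reversible systems they may differ even in the limit of infinite scale separation, and asked when this happens. This article answers that question.

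\subsection{Key observations}

We consider
\begin{equation}\label{eq:SDE}
\begin{aligned}
dX_t&=f_1(X_t,Y_t)\,dt+\sqrt{2\delta}\,\sigma_1(X_t,Y_t)\,dW^1_t,\\
dY_t&=\frac1\vep f_2(X_t,Y_t)\,dt+\sqrt{\frac2\vep}\,\sigma_2(X_t,Y_t)\,dW^2_t,
\end{aligned}
\end{equation}
where $W^1,W^2$ are independent Brownian motions and $\delta\in[0,1]$ may depend on $\vep$. Let $\mu^\vep$ be the invariant measure, $\hat\mu^\vep$ its slow marginal and $\bar\mu^\vep_x$ the conditional law of $Y$ given $X=x$. Let $\mu_x^{\av}$ be the invariant measure of the fast equation with $X$ frozen at $x$. The problem is to compare $\bar\mu_x^\vep$ with $\mu_x^\av$.

The linear example of \cite[Sec.~5]{HNS} suggests what to look for:
\begin{equation}\label{eq:OU}
dX_t=(Y_t-X_t)\,dt+\sqrt\delta\,dW^1_t,\qquad dY_t=-\vep^{-1}Y_t\,dt+\vep^{-1/2}\,dW_t^2 .
\end{equation}
Here $\mu_x^\av$ is centred, while $\bar\mu^\vep_x$ has mean $x/(1+\delta+\delta/\vep)$. For $\delta=0$ the bias is $x$, whatever the value of $\vep$. The free energy
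\begin{equation}\label{eq:A}
A^\vep(x):=\log\frac{\max\hat\mu^\vep}{\hat\mu^\vep(x)}
\end{equation}
then equals $(1+\vep)x^2/\vep$, so the squared bias is about $\vep A^\vep(x)$.

There is a simple reason for this relation. If its own noise is weak, the slow variable can reach an unlikely state only because the fast variable pushes it there. The push is spread over $1/\vep$ relaxation times, and a bias of size $s$ costs about $s^2$ in each of them. We prove that the resulting bound holds for nonlinear systems, at every point and without any information on $\mu^\vep$.

\subsection{Relevant previous works}

Error estimates for the effective dynamics were obtained in \cite{LL,DLPSS} for Langevin dynamics and in \cite{LLS,HNS} for general non-reversible equations. They assume a Poincar\'e or Log-Sobolev inequality for $\bar\mu_x^\vep$, which is hard to check unless $\mu^\vep$ is explicit.

For linear systems, \cite{HNS} gives sufficient conditions for $\bar\mu_x^\vep\to\mu_x^\av$. Its final section raises three problems for nonlinear systems.
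\begin{enumerate}[label=(Q\arabic*),topsep=2pt,itemsep=0pt]
\item It is conjectured that $\bar\mu^\vep_x\to\mu_x^\av$ for every $x$ if $\lim\hat\mu^\vep$ has full support.
\item Example \eqref{eq:OU} suggests that a bounded entropy production rate is sufficient for agreement.
\item Error estimates for a deterministic slow variable are left open.
\end{enumerate}
Duong, Hartmann and Ottobre \cite{DHO} have since given further sufficient conditions for agreement, and further counterexamples. For fixed $\delta>0$, asymptotic expansions of densities are classical \cite{KY}. For weak slow noise, the size of $\vep A^\vep$ is the subject of large deviation theory \cite{FW,BGTV}, whose precision is too low to control conditional densities.

Our main estimate is modelled on Hamilton's gradient estimate for the heat equation \cite{Ham}. For hypoelliptic operators of Kolmogorov type, estimates of this kind are proved in \cite{BGM,QZ}. The proof uses Bernstein's method with three known devices: the mixed derivative term of hypocoercivity \cite{Vil}, a controllability Gramian as the metric (see also \cite{PR}), and a corrector as in the perturbed test function method \cite{Ev}.

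\subsection{Main results, novelty and outline}

For a periodic fast variable and under a controllability condition, Theorems~\ref{thm:weak} and~\ref{thm:strong} give, for every $x$,
\[
\|\bar\mu^\vep_x-\mu^\av_x\|_{\TV}\le
\begin{cases}
C\sqrt{\vep\,(1+A^\vep(x))}&\text{if }0\le\delta\le\theta\vep,\\
C\vep/\delta&\text{if }\vep\le\delta\le1,
\end{cases}
\]
where $\theta$ is any fixed number. In the first regime the effective dynamics $\bar X$ started at $x$ satisfies
\[
\E\sup_{t\le\tau}|X_t-\bar X_t|^2\le C_\tau\,\vep\,(1+A^\vep(x))
\]
(Theorem~\ref{thm:path}). This bound is sharp and answers (Q3).

Theorem~\ref{thm:iff} states that the two closures agree as $\vep\to0$ if and only if $\vep A^\vep\to0$. Theorem~\ref{thm:criteria} translates this condition into properties of the averaged flow, and answers (Q1) and (Q2). It shows that the failure in \eqref{eq:OU} is the rule: when $\delta=O(\vep)$, every proper attractor of the averaged flow makes the closures disagree. Theorem~\ref{thm:Rn} proves (Q1) also for unbounded fast variables.

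\subsubsection*{Novelty}
The hypotheses of the quantitative results concern only the coefficients and the frozen dynamics. The averaged flow may be multistable or chaotic, and both diffusion coefficients may depend on all variables. For $\delta=0$ we do not require H\"ormander's condition at every point; for instance, $f_1$ may be independent of $y$ on an open set of fast states. Non-degeneracy is needed only after averaging over the fast variable and along the averaged flow. We nevertheless obtain regularity of the invariant density at the scale $\sqrt\vep$ of the central limit theorem, uniformly in $\vep$.

\subsubsection*{Organisation of the article}
Section~\ref{sec:quant} contains the estimates and Section~\ref{sec:agree} the comparison with averaging. Section~\ref{sec:disc} describes what remains open. The longer proofs are in Appendices~\ref{app:weak}--\ref{app:Rn}.

\section{Quantitative estimates}\label{sec:quant}

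The slow variable lives in $\X=\R^d$ or $\X=\T^d$, and the fast one in $\T^m$. Measures and their densities are denoted by the same symbol. With $\gamma_i=\sigma_i\sigma_i^T$, the generator of \eqref{eq:SDE} is
\[
\cL=f_1\cdot\nabla_x+\delta\gamma_1:\nabla_x^2+\vep^{-1}L_x,\qquad L_x=f_2\cdot\nabla_y+\gamma_2:\nabla_y^2 .
\]
We write $\pi(x,\cdot)$ for the density of $\mu_x^\av$ and $\Pi g(x)=\int g(x,y)\pi(x,y)\,dy$. Set
\[
F^\av=\Pi f_1,\qquad\gamma^\av=\Pi\gamma_1,\qquad\Sigma=\Pi\big[(f_1-F^\av)\otimes(f_1-F^\av)\big].
\]
The \emph{averaged flow} $\Phi_t$ is the flow of $\dot x=F^\av(x)$.

\begin{assume}\label{ass:coef}
The functions $f_i,\sigma_i$ are smooth and bounded together with all their derivatives, and $\gamma_i\ge\lambda\Id$ for some $\lambda>0$. If $\X=\R^d$, there is $c>0$ such that $x\cdot F^\av(x)\le-c|x|$ for large $|x|$.
\end{assume}

When the slow noise is weak, the fast variable has to excite all slow directions, either directly or through the averaged flow.

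\begin{assume}[Controllability]\label{ass:ctrl}
With $J_t(x)=(\nabla\Phi_t)(\Phi_{-t}x)$, there are $T,\nu>0$ such that
\[
\int_0^TJ_t(x)\,\Sigma(\Phi_{-t}x)\,J_t(x)^T\,dt\ge\nu\Id\qquad\text{for all }x\in\X .
\]
\end{assume}

This holds if $\Sigma$ is uniformly positive definite. For $\X=\T^d$ it therefore suffices that $y\mapsto p\cdot f_1(x,y)$ is non-constant for all $x$ and all $p\ne0$.

Throughout, $\vep$ is sufficiently small. Constants $c,C$ may depend on the coefficients and on $\theta$, but not on $\vep$, $\delta$ or $x$. Balls are denoted by $\Ball(x,r)$, and paths on $\T^d$ are lifted to $\R^d$.

\subsection{Preliminaries}

We use the following standard consequences of elliptic theory on $\T^m$. The function $\pi$ is smooth, has bounded derivatives and is bounded away from zero. In particular $\mu_x^\av$ satisfies a Poincar\'e inequality uniformly in $x$. The adjoint of $L_x$ in $L^2(\mu_x^\av)$ has the form $L_x^\dagger=\gamma_2:\nabla_y^2+b\cdot\nabla_y$. Let $v=Rg$ be the solution of
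\[
L_x^\dagger v=g-\Pi g,\qquad\Pi v=0 .
\]
The operator $R=R_x$ and its $x$-derivatives are bounded from $H^j(\T^m)$ to $H^{j+2}(\T^m)$ and on $C(\T^m)$, uniformly in $x$. The same is true with $L_x$ in place of $L_x^\dagger$.

Let $\Psi$ solve $L_x\Psi=F^\av-f_1$ with $\Pi\Psi=0$. If $\X=\R^d$, then $\cL(\frac12|x|^2+\vep x\cdot\Psi)\le C-c|x|$. Hence for $\delta>0$ there is a unique invariant measure $\mu^\vep$, and these measures are tight, uniformly in $\vep$ and $\delta$. The density is smooth and positive. By interior elliptic estimates it vanishes at infinity together with its derivatives. For $\delta=0$ we let $\mu^\vep$ be any weak limit point as $\delta\downarrow0$. It is invariant, so this is no restriction if the invariant measure is unique, as is assumed in \cite{HNS}.

By It\^o's formula, $X_t+\vep\Psi(X_t,Y_t)$ has drift $F^\av(X_t)+O(\vep)$ and quadratic variation at most $C(\vep+\delta)t$. Gronwall's lemma and the exponential martingale inequality give, for $\delta\le\theta\vep$ and every starting point $(x,y)$,
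\begin{equation}\label{eq:conc}
\Prob\Big(\sup_{t\le\tau}|X_t-\Phi_tx|\ge r\Big)\le C_\tau\exp\Big(-\frac{r^2}{C_\tau\vep}\Big).
\end{equation}

For $\delta>0$ the function $u=\mu^\vep/\pi$ satisfies $\Pi u=\hat\mu^\vep$, and $\cL^*\mu^\vep=0$ reads
\begin{equation}\label{eq:u}
L_x^\dagger u+\vep\,\cS u=0,\qquad\cS=\delta\gamma_1:\nabla_x^2+a\cdot\nabla_x+V,
\end{equation}
where
\[
a=-f_1+2\delta\pi^{-1}\nabla_x\cdot(\gamma_1\pi),\qquad V=\pi^{-1}\big[\delta\nabla_x^2:(\gamma_1\pi)-\nabla_x\cdot(f_1\pi)\big].
\]
These coefficients and their derivatives are bounded uniformly in $\delta$. Applying $R$ to \eqref{eq:u} gives
\begin{equation}\label{eq:R}
u-\Pi u=-\vep R\,\cS u .
\end{equation}

\subsection{Effective dynamics and estimates for the conditional measures}

The effective dynamics is
\begin{equation}\label{eq:eff}
d\bar X_t=F^\vep(\bar X_t)\,dt+\sqrt{2\delta\,\Gamma^\vep(\bar X_t)}\,dW_t,\qquad F^\vep(x)=\int f_1\,d\bar\mu_x^\vep,\quad\Gamma^\vep(x)=\int\gamma_1\,d\bar\mu_x^\vep .
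\end{equation}
The averaged dynamics is the same equation with $F^\av,\gamma^\av$ in place of $F^\vep,\Gamma^\vep$. We compare them through
\[
h^\vep(x,y):=\frac{d\bar\mu_x^\vep}{d\mu_x^\av}(y)=\frac{u(x,y)}{\hat\mu^\vep(x)} .
\]
If $\delta=0$, then $\hat\mu^\vep$ may vanish at some points. There $A^\vep=\infty$, and any measurable choice of $\bar\mu_x^\vep$ is allowed.

\begin{thm}[Weak or no slow noise]\label{thm:weak}
Let Assumptions~\ref{ass:coef} and~\ref{ass:ctrl} hold and let $\theta>0$. There are $\vep_0,c_0,C>0$ such that the following holds for $\vep\le\vep_0$ and $0\le\delta\le\theta\vep$. The measure $\mu^\vep$ has a bounded Lipschitz density, and the function
\[
\omega(x):=\min\big\{\vep(1+A^\vep(x)),\,c_0\big\}^{1/2}
\]
is Lipschitz with constant $C$. Wherever $\omega(x)^2<c_0$,
\begin{equation}\label{eq:main}
\sup_y|h^\vep(x,y)-1|\le\min\{C\omega(x),\tfrac12\}.
\end{equation}
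In particular $\|\bar\mu_x^\vep-\mu_x^\av\|_\TV\le C\omega(x)$ for every $x\in\X$.
\end{thm}

\begin{thm}[Strong slow noise]\label{thm:strong}
Let Assumption~\ref{ass:coef} hold. For $\vep\le\vep_0$ and $\vep\le\delta\le1$,
\[
\sup_{x,y}|h^\vep(x,y)-1|\le C\frac\vep\delta,\qquad h^\vep\ge c,\qquad|A^\vep(x)-A^\vep(x')|\le C\Big(1+\frac{|x-x'|}\delta\Big).
\]
\end{thm}

The proofs are given in Appendices~\ref{app:weak} and~\ref{app:strong}. Both theorems show that $A^\vep\le C$ on a small ball around a maximum point of $\hat\mu^\vep$. As $\hat\mu^\vep$ has mass one, it follows that
\begin{equation}\label{eq:max}
\max\hat\mu^\vep\le C\vep^{-d/2}\quad\text{if }\delta\le\theta\vep,\qquad\max\hat\mu^\vep\le C\delta^{-d}\quad\text{if }\delta\ge\vep .
\end{equation}

\begin{remark}[Functional inequalities]
By the Holley--Stroock lemma \cite{HS}, $\bar\mu_x^\vep$ satisfies a Log-Sobolev inequality with a uniform constant for all $x$ if $\delta\ge\vep$, and on $\{\omega^2<c_0\}$ if $\delta\le\theta\vep$. For $\delta=1$ this verifies the central hypothesis of \cite{HNS} from the coefficients alone.
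\end{remark}

\subsection{Error in path space}

\begin{thm}\label{thm:path}
In the setting of Theorem~\ref{thm:weak}, let $(X,Y)$ start at $(x,y)$. Let $\bar X$ be any solution of \eqref{eq:eff} with $\bar X_0=x$, defined on the same probability space. Then for every $\tau>0$,
\[
\E\sup_{t\le\tau}|X_t-\bar X_t|^2\le C_\tau\,\vep\,(1+A^\vep(x)).
\]
\end{thm}

\begin{proof}
Constants may depend on $\tau$. We first show that
\begin{equation}\label{eq:omegaflow}
\omega(\Phi_tx)\le C\omega(x)\qquad\text{for }0\le t\le\tau .
\end{equation}
Since $\omega$ is Lipschitz and $\omega\ge\sqrt\vep$, we have $\omega\le C'\omega(x)$ on $\Ball(x,\sqrt\vep)$. If $C'\omega(x)\ge\sqrt{c_0}$, then \eqref{eq:omegaflow} is trivial. Otherwise $\vep A^\vep\le C\omega(x)^2$ on this ball. By stationarity and \eqref{eq:conc}, there is a constant $r$ with
\[
\hat\mu^\vep\big(\Ball(\Phi_tx,r\sqrt\vep)\big)\ge\tfrac12\hat\mu^\vep\big(\Ball(x,\sqrt\vep)\big).
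\]
So some $x'\in\Ball(\Phi_tx,r\sqrt\vep)$ satisfies $\vep A^\vep(x')\le C\omega(x)^2+\vep\log(2r^d)$. Hence $\omega(x')\le C\omega(x)$, and the Lipschitz bound gives \eqref{eq:omegaflow}.

Theorem~\ref{thm:weak} gives $|F^\vep-F^\av|\le C\omega$. Both $F^\av$ and $\omega$ are Lipschitz, so
\[
|F^\vep(\bar X_t)-F^\av(\Phi_tx)|\le C|\bar X_t-\Phi_tx|+C\omega(x).
\]
Doob's inequality and Gronwall's lemma give $\E\sup_{t\le\tau}|\bar X_t-\Phi_tx|^2\le C(\omega(x)^2+\delta)$. Together with \eqref{eq:conc} this proves the claim.
\end{proof}

\begin{remark}[Sharpness]
Take $\X=\R$, $y\in\R/2\pi\mathbb Z$, $f_1=-\tanh x+2\sin y$, $f_2=0$, $\gamma_i=1$ and $\delta=0$. Stationarity gives $\int F^\vep\psi\,d\hat\mu^\vep=0$ for all $\psi\in C_c^\infty$. Thus $F^\vep=0$ wherever $\hat\mu^\vep>0$, while $F^\av=-\tanh x$. By \eqref{eq:main}, a maximum point of $\hat\mu^\vep$ lies within $C\sqrt\vep$ of the origin, so $\omega(x)\le C(\sqrt\vep+|x|)$. For $C\sqrt\vep\le|x|\le c$, the distance $\|\bar\mu_x^\vep-\mu_x^\av\|_\TV$ and the root mean square of $X_1-\bar X_1=X_1-x$ are both at least $c|x|$. Theorems~\ref{thm:weak} and~\ref{thm:path} are therefore sharp up to constants on this whole range.
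\end{remark}

\section{Scale separation and averaging}\label{sec:agree}

We now let $\vep\to0$, with an arbitrary function $\delta=\delta(\vep)\in[0,1]$.

\subsection{When the two closures agree}

\begin{thm}\label{thm:iff}
Under Assumptions~\ref{ass:coef} and~\ref{ass:ctrl} the following are equivalent.
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item $F^\vep(x)\to F^\av(x)$ and $\Gamma^\vep(x)\to\gamma^\av(x)$ for Lebesgue-almost every $x$.
\item $\sup_y|h^\vep(x,y)-1|\to0$ locally uniformly in $x$.
\item $\vep A^\vep\to0$ locally uniformly.
\end{enumerate}
If $\delta=o(\vep)$, the condition on $\Gamma^\vep$ can be omitted from (a).
\end{thm}

We say that the closures \emph{agree} if these statements hold. Weak convergence $\bar\mu_x^\vep\to\mu_x^\av$ for every $x$ lies between (b) and (a), so it is equivalent to them.

A \emph{trapping region} is a compact set $K$ with $\emptyset\ne K\ne\X$ and $\Phi_\tau(K)\subset\operatorname{int}K$ for some $\tau>0$. One exists exactly when the averaged flow has a proper attractor. For $\X=\R^d$, every large ball centred at the origin is a trapping region. The degree of irreversibility used in \cite{HNS} is the entropy production rate
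\[
\mathrm{ep}^\vep=\frac1\delta\int\Big|f_1-\delta\frac{\nabla_x\cdot(\gamma_1\mu^\vep)}{\mu^\vep}\Big|^2_{\gamma_1^{-1}}d\mu^\vep+\frac1\vep\int\Big|f_2-\frac{\nabla_y\cdot(\gamma_2\mu^\vep)}{\mu^\vep}\Big|^2_{\gamma_2^{-1}}d\mu^\vep,
\]
where $|v|_M^2=v\cdot Mv$. We set $\mathrm{ep}^\vep=\infty$ if $\delta=0$.

\begin{thm}\label{thm:criteria}
Let Assumptions~\ref{ass:coef} and~\ref{ass:ctrl} hold.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item If there is a trapping region, the closures agree if and only if $\delta/\vep\to\infty$.
\item If there is no trapping region and $d\le3$, the closures agree for every $\delta(\vep)$. The same holds in any dimension if every point is non-wandering for the averaged flow.
\item If $\hat\mu^\vep\to\hat\mu^0$ weakly, then $\sup_y|h^\vep(x,y)-1|\to0$ uniformly on compact subsets of $\supp\hat\mu^0$. In particular the closures agree if $\hat\mu^0$ has full support.
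\item If $\mathrm{ep}^\vep=o(1/\vep)$, the closures agree.
\end{enumerate}
\end{thm}

Both theorems are proved in Appendix~\ref{app:agree}. In (iii) the measure $\hat\mu^0$ may be singular.

\begin{remark}[Full support is not necessary]
On $(\R/2\pi\mathbb Z)^2$ take $f_1=1-\cos x+\sin y$, $f_2=0$, $\gamma_i=1$ and $\delta\le\vep$. By \eqref{eq:conc}, limit points of $\hat\mu^\vep$ are invariant under $\dot x=1-\cos x$, so $\hat\mu^0$ is the point mass at $0$. This flow has no trapping region. By (ii), the conditional measures converge uniformly on the whole circle.
\end{remark}

\subsection{Unbounded fast variables}

The conjecture (Q1) is posed in \cite{HNS} on $\R^d\times\R^m$ with $\delta=1$, under the hypothesis that $\hat\mu^\vep$ and $\bar\mu_x^\vep$ have well-behaved expansions in $\vep$. The next result replaces these expansions by boundedness and tightness. Assumptions~\ref{ass:coef} and~\ref{ass:ctrl} are not used.

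\begin{thm}\label{thm:Rn}
Consider \eqref{eq:SDE} on $\R^d\times\R^m$ with $\delta=1$, smooth coefficients and $\gamma_2>0$. Suppose that $|f_2|+|\sigma_2|\le C(1+|y|)$ locally uniformly in $x$, and that the frozen dynamics has a unique invariant density $\pi(x,y)$, which is smooth and positive. Let $\mu^\vep$ be invariant measures with $C^2$ densities.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item Let $\gamma_1$ be bounded and uniformly positive definite. If $c\le\hat\mu^\vep\le C$ in a fixed neighbourhood of $x_0$ and the family $(\bar\mu^\vep_{x_0})$ is tight, then $\bar\mu^\vep_{x_0}\to\mu^\av_{x_0}$ in total variation.
\item Let $\gamma_1\ge0$ be arbitrary. If $(\mu^\vep)$ is tight and $\liminf\hat\mu^\vep>0$ almost everywhere, then $\|\bar\mu_x^\vep-\mu_x^\av\|_\TV\to0$ locally in Lebesgue measure.
\end{enumerate}
\end{thm}

The proof is given in Appendix~\ref{app:Rn}.

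\section{Discussion}\label{sec:disc}

The accuracy of the conditional expectation closure depends on where the slow fluctuations come from. If they come mainly from the slow noise, the closure is consistent with averaging everywhere. If the fast variable contributes a fixed fraction of them, it is accurate at states of free energy $o(1/\vep)$, but it cannot be consistent everywhere once there is a proper attractor. We close with three limitations.

\emph{Controllability.} Assumption~\ref{ass:ctrl} cannot simply be dropped. If $f_1$ and $\gamma_1$ do not depend on $y$, the two closures have the same coefficients whatever the averaged flow.

\emph{Slow dimension $d\ge4$.} Theorem~\ref{thm:iff} holds in every dimension. Theorem~\ref{thm:criteria} does not decide the case of chain recurrent flows with wandering points when $d\ge4$ and $\delta=O(\vep)$. The restriction comes only from a result of Fathi, Figalli and Rifford \cite{FFR}.

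\emph{Unbounded fast variables.} Theorem~\ref{thm:Rn} is qualitative. We have not proved the free energy estimate in that setting, where the potential $V$ in \eqref{eq:u} is typically unbounded.

\appendix

\section{Proof of Theorem~\ref{thm:weak}}\label{app:weak}

Until the last step we assume $0<\delta\le\theta\vep$, and we multiply $u$ by a constant so that $\max u=1$. Put
\[
D=(\sqrt{\vep\delta}\,\nabla_x,\nabla_y),\qquad\gamma=\mathrm{diag}(\gamma_1,\gamma_2),\qquad\cK=\gamma:D^2+b\cdot\nabla_y+\vep a\cdot\nabla_x .
\]
Then \eqref{eq:u} reads $\cK u+\vep Vu=0$. The function $a+f_1$ and its derivatives are $O(\vep)$. We write $\cE(\varphi,\psi)=D\varphi\cdot\gamma D\psi$ and $\cE(\varphi)=\cE(\varphi,\varphi)$. The core of the proof is the following gradient estimate.

\begin{prop}\label{prop:grad}
There are $c>0$ and $C\ge1$ such that, for small $\vep$ and all $\kappa\ge e^{-c/\vep}$,
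\[
\frac{|\vep\nabla_xu|^2+\vep|Du|^2}{(u+\kappa)^2}\le s(\kappa)^2:=C\vep\big(1+\log(1+1/\kappa)\big)\le\frac12 .
\]
\end{prop}

We first construct the weights for Bernstein's method. Let $J=\nabla_xf_1\in\R^{d\times d}$ and $B=\nabla_yf_1\in\R^{d\times m}$ be the Jacobian matrices of $f_1$. Let $v_*$ be a bound for $|V|$ that is valid for all $\delta\in[0,1]$.

\begin{lemma}\label{lem:weights}
There are $k_0>0$ and smooth symmetric matrix fields $Q(x)\ge\Id$ and $P(x,y)$, bounded with all derivatives and independent of $\vep$ and $\delta$, such that
\[
M+k_0BB^T+L_x^\dagger P\ge2v_*Q+3\Id,\qquad\text{where }M:=JQ+QJ^T-(f_1\cdot\nabla)Q .
\]
\end{lemma}

\begin{proof}
Let $\beta=2v_*+4$ and $\psi(t)=\nu^{-1}(T+1-t)e^{\beta(T-t)}$, and define
\[
Q(x)=\int_0^{T+1}\psi(t)\,J_t(x)\Sigma(\Phi_{-t}x)J_t(x)^T\,dt .
\]
Assumption~\ref{ass:ctrl} gives $Q\ge\Id$. Fix $x$ and $p\in\R^d$, and set $x_t=\Phi_{-t}x$, $p_t=J_t(x)^Tp$ and $g(t)=p_t\cdot\Sigma(x_t)p_t$. The pair $(x_t,p_t)$ solves the autonomous system $\dot x=-F^\av$, $\dot p=(\nabla F^\av)^Tp$. Therefore
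\[
p_s\cdot Q(x_s)p_s=\int_0^{T+1}\psi(t)g(t+s)\,dt .
\]
Differentiate at $s=0$, integrate by parts, and use $\psi(T+1)=0$ and $-\psi'\ge\beta\psi$. This gives
\[
p\cdot\big[\nabla F^\av Q+Q(\nabla F^\av)^T-(F^\av\cdot\nabla)Q\big]p\ge\beta\,p\cdot Qp-\psi(0)\,p\cdot\Sigma p .
\]
The matrix $\Pi M$ is the matrix in brackets with $\Pi J$ in place of $\nabla F^\av$. Since $\int\nabla_x\pi\,dy=0$,
\[
|(\nabla F^\av-\Pi J)^Tp|=\Big|\int p\cdot(f_1-F^\av)\,\nabla_x\pi\,dy\Big|\le C(p\cdot\Sigma p)^{1/2}.
\]
Young's inequality now gives $\Pi M\ge2v_*Q+3\Id-C\Sigma$. The Poincar\'e inequality gives $\Sigma\le C\,\Pi(BB^T)$. Hence $\Pi(M+k_0BB^T)\ge2v_*Q+3\Id$ for large $k_0$, and we take $P=-R(M+k_0BB^T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
For $\kappa>0$ set
\[
\varphi=\log(u+\kappa),\qquad p=\vep\nabla_x\varphi,\qquad q=\nabla_y\varphi,\qquad\ell(\kappa)=\sup\big(|p|^2+\vep|D\varphi|^2\big).
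\]
We shall prove, with $C$ independent of $\kappa$, that
\begin{equation}\label{eq:boot}
\ell(\kappa)\le1\quad\Longrightarrow\quad\ell(\kappa)\le s(\kappa)^2 .
\end{equation}
This suffices. Indeed $\ell$ is continuous and tends to zero as $\kappa\to\infty$, and $s(\kappa)^2\le\frac12$ on $[e^{-c/\vep},\infty)$ if $c$ and $\vep$ are small. On that interval $\ell$ takes no value in $(\frac12,1]$, so it never exceeds $\frac12$.

Assume $\ell(\kappa)\le1$. Then $|p|\le1$ and $\vep|D\varphi|\le1$. Errors will be measured by
\[
\eta:=|D\varphi|+|D^2\varphi|+|Dp|+\vep .
\]
Note that $|q|\le|D\varphi|$ and $|Dq|\le|D^2\varphi|$.

\emph{Step 1: the differentiated equation.} Let $w=u/(u+\kappa)\in(0,1)$, so that $\nabla w=(1-w)\nabla\varphi$. We have
\begin{equation}\label{eq:phi}
\cK\varphi+\cE(\varphi)+\vep Vw=0 .
\end{equation}
The operator $\cG=\cK+2\cE(\varphi,\cdot)$ obeys the product rule $\cG(\psi_1\psi_2)=\psi_1\cG\psi_2+\psi_2\cG\psi_1+2\cE(\psi_1,\psi_2)$. For any coordinate derivative $\partial$, equation \eqref{eq:phi} gives
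\[
\cG\,\partial\varphi=-\partial\gamma:(D^2\varphi+D\varphi\otimes D\varphi)-\partial b\cdot q-\partial a\cdot p-\vep w\,\partial V-\vep V(1-w)\,\partial\varphi .
\]
Consequently
\begin{align}
\cG p&=\vep J^Tp-\vep V(1-w)p+\vep\,O(\eta+|D\varphi|^2),\label{eq:Gp}\\
\cG q&=B^Tp+O(\eta+|D\varphi|^2).\label{eq:Gq}
\end{align}
In particular $\cG p=O(\eta)$. For $\psi=B$ or $\psi=P$ we have $D\psi=O(1)$ and $\cG\psi=L_x^\dagger\psi+O(\vep+|D\varphi|)$. Since $Q$ does not depend on $y$, we have $DQ=O(\vep)$ and $\cG Q=-\vep(f_1\cdot\nabla)Q+O(\vep\eta)$.

\emph{Step 2: coercivity in $p$.} We use the product rule together with $|p||D\varphi|^2\le\eta^2$. For $p\cdot Qp$, the terms containing $\cE$ are $2Q_{ij}\cE(p_i,p_j)\ge2\lambda|Dp|^2$ and $4p_j\cE(Q_{ij},p_i)=O(\vep|p|\eta)$. With \eqref{eq:Gp} we obtain
\[
\cG(p\cdot Qp)\ge2\lambda|Dp|^2+\vep\,p\cdot(M-2v_*Q)p-C\vep(|p|\eta+\eta^2).
\]
For $p\cdot Bq$, the terms containing $\cE$ are $O(|Dp||Dq|+|Dp||q|+|p||Dq|)$. Also $\cG p\cdot Bq=O(\eta^2)$ and $p\cdot(\cG B)q=O(|p|\eta+\eta^2)$. With \eqref{eq:Gq} we obtain
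\[
\cG(p\cdot Bq)=|B^Tp|^2+O(|p|\eta+\eta^2).
\]
For $p\cdot Pp$, the terms containing $\cE$ are $O(|Dp|^2+|p||Dp|)$, and so
\[
\cG(p\cdot Pp)=p\cdot(L_x^\dagger P)p+O(|p|\eta+\eta^2).
\]
Let $N_0=p\cdot Qp+\vep k_0\,p\cdot Bq+\vep\,p\cdot Pp$. Lemma~\ref{lem:weights} and Young's inequality give
\begin{equation}\label{eq:N0}
\cG N_0\ge2\lambda|Dp|^2+2\vep|p|^2-C_1\vep\big(|Dp|^2+|D^2\varphi|^2+|D\varphi|^2+\vep^2\big).
\end{equation}

\emph{Step 3: absorbing the errors.} By \eqref{eq:phi},
\[
\cG\cE(\varphi)=\cK\cE(\varphi)-2\cE(\varphi,\cK\varphi)-2\vep\cE(\varphi,Vw).
\]
The third derivatives of $\varphi$ cancel between the first two terms. What remains of these terms is $2\tr(\gamma D^2\varphi\,\gamma D^2\varphi)\ge2\lambda^2|D^2\varphi|^2$, plus terms in which a coefficient is differentiated. The latter are bounded by $C|D\varphi|(|D^2\varphi|+|D\varphi|+|p|)$. Hence
\begin{equation}\label{eq:Boch}
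\cG\cE(\varphi)\ge\lambda^2|D^2\varphi|^2-C_2\big(|D\varphi|^2+|D\varphi||p|+\vep^2\big).
\end{equation}
Again by \eqref{eq:phi},
\begin{equation}\label{eq:Gphi}
\cG\varphi=\cE(\varphi)-\vep Vw\ge\lambda|D\varphi|^2-v_*\vep .
\end{equation}
Set $k_1=\max\{C_1\lambda^{-2},\lambda^{-1}\}$ and $k_2=\lambda^{-1}(1+C_1+k_1C_2+k_1^2C_2^2)$, and define
\[
N=N_0+\vep k_1\cE(\varphi),\qquad G=N+\vep k_2\varphi .
\]
We add \eqref{eq:N0}--\eqref{eq:Gphi} with these weights and use $k_1C_2|D\varphi||p|\le|p|^2+k_1^2C_2^2|D\varphi|^2$. For $\vep\le2\lambda/C_1$ the result is
\begin{equation}\label{eq:GG}
\cG G\ge\vep\big(|p|^2+|D\varphi|^2-C\vep\big).
\end{equation}
Since $\vep|p||q|\le\sqrt\vep\,(|p|^2+\vep|D\varphi|^2)$, for small $\vep$ we also have
\begin{equation}\label{eq:comp}
\tfrac12\big(|p|^2+\vep|D\varphi|^2\big)\le N\le C\big(|p|^2+\vep|D\varphi|^2\big).
\end{equation}

\emph{Step 4: the maximum principle.} At a maximum point of $G$ we have $\cG G\le0$, so $N\le C\vep$ there by \eqref{eq:GG} and \eqref{eq:comp}. If $G$ has no maximum, then $\X=\R^d$ and $\sup G$ is the limit at infinity, which is $\vep k_2\log\kappa$. In both cases $G\le C\vep+\vep k_2\log(1+\kappa)$. As $\varphi\ge\log\kappa$, we get $N\le C\vep+\vep k_2\log(1+1/\kappa)$ everywhere. By \eqref{eq:comp} this is \eqref{eq:boot}.
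\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
\emph{Step 1: from the gradient in $x$ to the oscillation in $y$.} Write $\hat u=\Pi u$. Fix $x$ and $\kappa\ge e^{-c/\vep}$, and set $s=s(\kappa)\ge\vep$ and $u_*=\kappa+\max_yu(x,y)$. By Proposition~\ref{prop:grad}, on $\Ball(x,\vep)\times\T^m$ we have
\begin{equation}\label{eq:loc}
u\le Cu_*,\qquad|\vep\nabla_xu|+|\vep\nabla\hat u|\le Csu_* .
\end{equation}
Evaluate \eqref{eq:R} at $x+\vep z$ and integrate against a fixed smooth probability density $\zeta(z)$ supported in the unit ball. The second-order part of $\vep\cS u$ is $(\delta/\vep)\gamma_1:\nabla_z(\vep\nabla_xu)$. In this term we integrate by parts once, so that $\nabla_z$ falls on $\zeta$, $R$ and $\gamma_1$. The bounds for $R$ on $C(\T^m)$ and \eqref{eq:loc} give
\[
\sup_y\Big|\int(u-\hat u)(x+\vep z,y)\,\zeta(z)\,dz\Big|\le Csu_* .
\]
By \eqref{eq:loc} again, $\sup_y|u(x,y)-\hat u(x)|\le C_3su_*$. Since $u_*\le\kappa+\hat u(x)+\sup_y|u(x,y)-\hat u(x)|$, we conclude that
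\begin{equation}\label{eq:osc}
\sup_y|u(x,y)-\hat u(x)|\le2C_3s(\kappa)\,(\hat u(x)+\kappa)\qquad\text{if }C_3s(\kappa)\le\tfrac18 .
\end{equation}

\emph{Step 2: the choice of $\kappa$.} Applying \eqref{eq:osc} with $\kappa=1$ at a maximum point of $u$ gives $\max\hat u\ge\frac12$. Hence $\hat u\ge\frac12e^{-A^\vep}$. Suppose that $\vep(1+A^\vep(x))<c_0$, and take $\kappa=\hat u(x)$. Then $\kappa\ge e^{-c_0/\vep}$ and $s(\kappa)\le C\omega(x)$, with $C$ independent of $c_0$. For small $c_0$, \eqref{eq:osc} applies and gives \eqref{eq:main}. Proposition~\ref{prop:grad} with the same $\kappa$ then gives
\begin{equation}\label{eq:score}
|\vep\nabla_x\log u|+|\vep\nabla\log\hat\mu^\vep|\le C\omega\qquad\text{on }\{\omega^2<c_0\}\times\T^m .
\end{equation}
On $\{\omega^2<c_0\}$ we thus have $|\nabla\omega|=\vep|\nabla A^\vep|/(2\omega)\le C$. The continuous function $\omega$ is constant elsewhere, so it is $C$-Lipschitz. The total variation bound is trivial where $\omega^2=c_0$.

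\emph{Step 3: the case $\delta=0$.} Fix $\vep$. The first bound in \eqref{eq:max} is now proved for $\delta>0$. Together with Proposition~\ref{prop:grad} for $\kappa=1$, it shows that the densities $\mu^\vep$ are bounded and Lipschitz uniformly in $\delta\in(0,\theta\vep]$. They are also tight. Along any weakly convergent sequence with $\delta\downarrow0$ they therefore converge uniformly, and all the assertions pass to the limit.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{app:strong}

Set $\xi=x/\delta\in\R^d$ and $\alpha=\vep/\delta\le1$. Then \eqref{eq:u} and \eqref{eq:R} become
\begin{equation}\label{eq:resc}
\cS'u+\alpha^{-1}L^\dagger u=0,\qquad u-\hat\mu^\vep=-\alpha R\cS'u,\qquad\cS'=\gamma_1:\nabla_\xi^2+a\cdot\nabla_\xi+\delta V .
\end{equation}
All coefficients have uniformly bounded derivatives in $(\xi,y)$.

\emph{Step 1: a Harnack inequality.} In the variables $(\xi/\sqrt\alpha,y)$ the equation is uniformly elliptic with bounded coefficients. The classical Harnack inequality \cite{GT} gives $u^+\le Cu^-$, where $u^+(\xi)=\max_yu(\xi,y)$ and $u^-(\xi)=\min_yu(\xi,y)$. In particular $h^\vep\ge c$.

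At a maximum in $y$ we have $L^\dagger u\le0$, and at a minimum $L^\dagger u\ge0$. Hence, in the viscosity sense,
\[
\mathcal M^+(\nabla^2u^+)+C|\nabla u^+|+Cu^+\ge0,\qquad\mathcal M^-(\nabla^2u^-)-C|\nabla u^-|-Cu^-\le0,
\]
where $\mathcal M^\pm$ are the Pucci operators with the ellipticity constants of $\gamma_1$. We use two standard estimates for non-negative solutions of such inequalities \cite{Tru}, on concentric balls $\Ball_1\subset\Ball_2$ of radii one and two. The weak Harnack inequality gives $\|u^-\|_{L^s(\Ball_2)}\le C\inf_{\Ball_2}u^-$ for some $s>0$. The local maximum principle gives $\sup_{\Ball_1}u^+\le C\|u^+\|_{L^s(\Ball_2)}$. Since $u^+\le Cu^-$, we obtain
\begin{equation}\label{eq:harn}
\sup_{\Ball_1\times\T^m}u\le C\inf_{\Ball_1\times\T^m}u
\end{equation}
for every unit ball, uniformly in $\alpha$. This proves the bound on $A^\vep$.

\emph{Step 2: uniform regularity.} Fix $\xi_0$, let $\varrho=\exp(-k\sqrt{1+|\xi-\xi_0|^2})$, and set
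\[
\|v\|_n^2=\sum_{|j|\le n}\iint|\partial_\xi^jv|^2\varrho\,d\xi\,dy .
\]
The norms $\|u\|_n$ are finite. By \eqref{eq:harn} we can fix $k$ so that $\|u\|_0\le C\hat\mu^\vep(\delta\xi_0)$.

The operator $L^\dagger$ and its $\xi$-derivatives annihilate functions of $\xi$ alone. Differentiating the first equation in \eqref{eq:resc} and using the second therefore gives, for $|j|\le n$,
\[
(\cS'+\alpha^{-1}L^\dagger)\partial_\xi^ju=[\partial_\xi^j,L^\dagger]R\cS'u-[\partial_\xi^j,\cS']u .
\]
The first commutator contains at most $n-1$ derivatives in $\xi$ and two in $y$, and $R$ gains two derivatives in $y$. So the right-hand side has norm $\|\cdot\|_0$ at most $C_n\|u\|_{n+1}$. Multiply by $-\pi\varrho\,\partial_\xi^ju$ and integrate. The term with $\alpha^{-1}$ is non-negative. Integrating by parts in $\xi$ and summing over $j$ gives $\|u\|_{n+1}^2\le C_n\|u\|_n\|u\|_{n+1}$. Hence $\|u\|_n\le C_n\|u\|_0$ for all $n$.

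Repeated use of $u=\hat\mu^\vep-\alpha R\cS'u$ extends these bounds to all mixed derivatives in $(\xi,y)$. Sobolev embedding then gives $|R\cS'u(\xi_0,y)|\le C\|u\|_0\le C\hat\mu^\vep(\delta\xi_0)$. By \eqref{eq:resc} this means $|h^\vep-1|\le C\alpha$. \qed

\section{Proofs of Theorems~\ref{thm:iff} and~\ref{thm:criteria}}\label{app:agree}

By tightness there are points $x_\vep$ in a fixed compact set with $\hat\mu^\vep(x_\vep)\ge c$. If $\delta/\vep\to\infty$, then \eqref{eq:max} and Theorem~\ref{thm:strong} give $A^\vep\le C/\delta$ on each compact set and $h^\vep\to1$ uniformly. So (a), (b) and (c) all hold in this case.

Passing to subsequences, it remains to consider $\vartheta:=\delta/\vep\to\vartheta_0\in[0,\infty)$. The functions $I_\vep:=\omega^2$ are uniformly bounded and uniformly Lipschitz, so we may assume that $I_\vep\to I$ locally uniformly. Statement (c) says that every such limit vanishes identically. By \eqref{eq:max} we have $A^\vep(x_\vep)\le C\log(1/\vep)$, so $I$ has at least one zero.

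If $\delta=0$, Step 3 of the proof of Theorem~\ref{thm:weak} allows us to replace it by some $\delta\in(0,\vep^2]$. This can be done so that $I_\vep$ changes by $o(1)$ uniformly and $h^\vep$ changes by $o(1)$ uniformly on compact subsets of $\{I<c_0\}$. In the next two subsections we may therefore assume $\delta>0$.

\subsection{The limiting free energy}

Let $0\le\zeta\in C_c^\infty(\{I<c_0\})$, and write
\[
\langle g\rangle=\iint\zeta g\,\pi\,dy\,dx,\qquad h=h^\vep,\qquad p=\vep\nabla_x\log u,\qquad q=\nabla_y\log u,\qquad\hat p=\vep\nabla\log\hat\mu^\vep .
\]
For small $\vep$, \eqref{eq:main} and \eqref{eq:score} show that on $\supp\zeta$
\[
\tfrac12\le h\le\tfrac32,\qquad|p|^2+|\hat p|^2\le CI_\vep,\qquad\hat p=-\nabla I_\vep,\qquad r:=p-\hat p=\vep\nabla_x\log h .
\]
In particular $\hat p\rightharpoonup-\nabla I$ weakly in $L^2(\supp\zeta)$. For every fixed smooth $\chi(x,y)$ we have
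\begin{align}
\big\langle\chi\,[L_x^\dagger\log u+q\cdot\gamma_2q+\vartheta\,p\cdot\gamma_1p-f_1\cdot\hat p]\big\rangle&=O(\vep),\label{eq:I}\\
\big\langle h\,[L_x\chi+\chi\,(\vartheta\gamma_1p-f_1)\cdot\hat p]\big\rangle&=O(\vep).\label{eq:II}
\end{align}
For \eqref{eq:I}, multiply \eqref{eq:phi} with $\kappa=0$ by $\zeta\chi\pi$ and integrate. The terms $\vartheta\gamma_1:\vep\nabla_xp$ and $f_1\cdot r$ contribute $O(\vep)$ after an integration by parts in $x$. For \eqref{eq:II}, test $\cL^*\mu^\vep=0$ with $\vep\zeta\chi/\hat\mu^\vep$. In the second-order slow term move only one derivative to the test function, and use
\[
\vep\nabla_x\frac{\zeta\chi}{\hat\mu^\vep}=\frac{-\zeta\chi\hat p+O(\vep)}{\hat\mu^\vep},\qquad\delta\nabla_x\cdot(\gamma_1\mu^\vep)=(\vartheta\gamma_1p+O(\vep))\,\mu^\vep .
\]

We shall use $\chi_v=1+v\cdot(f_1-F^\av)$ for $v\in\R^d$ with $|v|\le v_0$, where $v_0$ is so small that $\chi_v\ge\frac12$. It satisfies $\Pi(\chi_vf_1)=F^\av+\Sigma v$. This leads to the control system
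\begin{equation}\label{eq:ctrl}
\dot x=F^\av(x)+\Sigma(x)v(t),\qquad|v(t)|\le v_0 .
\end{equation}

\begin{lemma}\label{lem:steer}
There is $r_0>0$ such that, whenever $|x'-\Phi_Tx|\le r_0$, a smooth control with $\sup|v|\le C|x'-\Phi_Tx|$ steers \eqref{eq:ctrl} from $x$ to $x'$ in time $T$.
\end{lemma}

\begin{proof}
Let $z=\Phi_Tx$. For $\xi\in\R^d$ use the control $v(T-t)=\Sigma(\Phi_{-t}z)J_t(z)^T\xi$. The map from $\xi$ to the endpoint has derivative $\int_0^TJ_t\Sigma^2J_t^T\,dt$ at $\xi=0$. This matrix is uniformly positive definite, because Assumption~\ref{ass:ctrl} and the Cauchy--Schwarz inequality give $\nu|\xi|^2\le C|\xi|(\int_0^T|\Sigma J_t^T\xi|^2dt)^{1/2}$. The second derivatives of the map are uniformly bounded for $|\xi|\le1$. The inverse function theorem gives the claim.
\end{proof}

\begin{lemma}\label{lem:sub}
The function $I$ is non-increasing along the averaged flow, and
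\begin{equation}\label{eq:quad}
I(x')\le I(x)+C|x'-\Phi_tx|^2\qquad\text{for all }x,x'\in\X\text{ and }t\ge T .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi L_x^\dagger=0$, an integration by parts in $y$ gives $|\langle\chi_vL_x^\dagger\log u\rangle|\le C|v|\langle|q|\rangle$. Hence
\[
\langle\chi_v[L_x^\dagger\log u+q\cdot\gamma_2q]\rangle\ge-C|v|^2\langle1\rangle .
\]
We insert this in \eqref{eq:I}, drop the non-negative term with $\vartheta$, and let $\vep\to0$. The result is
\[
(F^\av+\Sigma v)\cdot\nabla I\le C|v|^2
\]
almost everywhere on $\{I<c_0\}$. The same holds on $\{I=c_0\}$, where $\nabla I=0$ almost everywhere. Mollifying the Lipschitz function $I$ shows that $\frac d{dt}I(x(t))\le C|v(t)|^2$ along every solution of \eqref{eq:ctrl}. The choice $v=0$ gives monotonicity. Lemma~\ref{lem:steer} gives \eqref{eq:quad} for $t=T$, and monotonicity extends it to $t\ge T$.
\end{proof}

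\subsection{Proof of Theorem~\ref{thm:iff}}

Theorem~\ref{thm:weak} shows that (c) implies (b), and (b) clearly implies (a). Assume (a). We must show that $I\equiv0$.

\emph{Step 1: $h\to1$ where $I$ is small.} Take $\chi=1$ and subtract \eqref{eq:II} from \eqref{eq:I}:
\begin{equation}\label{eq:diff}
\big\langle q\cdot\gamma_2q+\vartheta\,(p\cdot\gamma_1p-h\,p\cdot\gamma_1\hat p)\big\rangle=\int\zeta\,(F^\av-F^\vep)\cdot\hat p\,dx+O(\vep)\to0 .
\end{equation}
If $\vartheta_0=0$, this gives $\langle|q|^2\rangle\to0$ without any use of $\Gamma^\vep$. If $\vartheta_0>0$, insert $p=\hat p+r$ and complete the square:
\[
p\cdot\gamma_1p-h\,p\cdot\gamma_1\hat p=|r+(1-h)\hat p|^2_{\gamma_1}-(1-h)^2|\hat p|^2_{\gamma_1}+\big[(1-h)|\hat p|^2_{\gamma_1}+h\,r\cdot\gamma_1\hat p\big].
\]
Since $hr=\vep\nabla_x(h-1)$, an integration by parts shows that the last bracket contributes
\[
\int\zeta\,(\gamma^\av-\Gamma^\vep):\frac{\vep^2\nabla^2\hat\mu^\vep}{\hat\mu^\vep}\,dx+O(\vep).
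\]
For $\vartheta_0>0$, equation \eqref{eq:u} is uniformly elliptic in the variables $(x/\vep,y)$. The Harnack and Schauder estimates \cite{GT} then bound $\vep^2\nabla^2\hat\mu^\vep/\hat\mu^\vep$, so this contribution tends to zero by (a). Thus \eqref{eq:diff} gives
\[
\langle|q|^2\rangle\le C\langle I_\vep(h-1)^2\rangle+o(1).
\]
The Poincar\'e inequality gives $\Pi[(h-1)^2]\le C\,\Pi|q|^2$. In both cases we conclude that, for some small $c_1>0$, we have $\langle|q|^2\rangle\to0$ and $\langle(h-1)^2\rangle\to0$ whenever $\supp\zeta\subset\{I<c_1\}$.

\emph{Step 2: the zero set of $I$ is open.} For such $\zeta$ take $\chi=\chi_v$ in \eqref{eq:II}. The first term equals $\langle(h-1)L_x\chi_v\rangle$ and tends to zero. The term with $\vartheta$ is bounded by $C\langle I_\vep\rangle$. The last term tends to $\int\zeta\,(F^\av+\Sigma v)\cdot\nabla I\,dx$. Therefore
\[
|(F^\av+\Sigma v)\cdot\nabla I|\le CI
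\]
almost everywhere on $\{I<c_1\}$. With a larger constant the same holds on $\{I\ge c_1\}$, because $I$ is Lipschitz. As before, it follows that $|\frac d{dt}I|\le CI$ along every solution of \eqref{eq:ctrl}.

Let $I(z)=0$. Gronwall's lemma, applied backwards in time with $v=0$, gives $I(\Phi_{-T}z)=0$. Applied forwards along the curves of Lemma~\ref{lem:steer}, it gives $I=0$ on $\Ball(z,r_0)$. So the zero set is open, closed and non-empty, and $I\equiv0$. \qed

\subsection{Proof of Theorem~\ref{thm:criteria}}

We continue along a sequence with $\delta=O(\vep)$ and $I_\vep\to I$.

\emph{(i)} We must show that (c) fails. Let $K$ be a trapping region. By continuity there is a closed ball $\Ball$ near $\partial K$, disjoint from $K$, with $\Phi_\tau(\Ball)\subset\operatorname{int}K$. For the stationary process, \eqref{eq:conc} gives
\[
\tfrac12\hat\mu^\vep(\Ball)\le\Prob(X_0\notin K,\,X_\tau\in K)=\Prob(X_0\in K,\,X_\tau\notin K)\le Ce^{-c/\vep}.
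\]
Since $\max\hat\mu^\vep$ is bounded below, $\liminf\,\sup_{\Ball}\vep A^\vep>0$.

\emph{(ii)} It suffices to show that $I$ is constant. Suppose first that every point is non-wandering. A continuous function that is non-increasing along such a flow is invariant, so $I\circ\Phi_T=I$. Then \eqref{eq:quad} gives $|I(x')-I(z)|\le C|x'-z|^2$ for all $x',z$, and $I$ is constant.

Suppose next that there is no trapping region and $d\le3$. Then $\X=\T^d$, and every point is chain recurrent by Conley's theorem \cite{Con}. We use \cite[Theorem~1.6]{FFR}, which concerns the Lagrangian $\frac12|v-F(x)|^2$ of a smooth vector field $F$ on a compact connected manifold of dimension at most three. It states that the projected Aubry set is the chain recurrent set, and that all weak KAM solutions are constant if every point is chain recurrent.

The Peierls barrier from any point $x$ is a weak KAM solution that vanishes at $x$, so it is identically zero. The critical value is zero as well. This means that any two points $x,x'$ are joined by curves $z(t)$ of arbitrarily long duration and arbitrarily small action $\int|\dot z-F^\av(z)|^2dt$. Cut such a curve at times $t_i$ with $t_{i+1}-t_i\in[T,2T]$. By \eqref{eq:quad} and Gronwall's lemma,
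\[
I(x')-I(x)\le C\sum_i|z(t_{i+1})-\Phi_{t_{i+1}-t_i}z(t_i)|^2\le C\int|\dot z-F^\av(z)|^2\,dt .
\]
Hence $I(x')\le I(x)$ for all $x,x'$.

\emph{(iii)} Let $x\in\supp\hat\mu^0$. The mass of any fixed ball around $x$ under $\hat\mu^\vep$ stays bounded below. By \eqref{eq:max}, the ball contains a point where $A^\vep=O(\log(1/\vep))$. Hence $I(x)=0$, and \eqref{eq:main} gives the claim.

\emph{(iv)} We show that $0<\delta\le\theta\vep$ forces $\mathrm{ep}^\vep\ge c/\vep$. Then $\mathrm{ep}^\vep=o(1/\vep)$ implies $\delta/\vep\to\infty$, and hence agreement. Let $g=f_1-F^\av$. The Cauchy--Schwarz inequality and an integration by parts give
\[
C\sqrt{\delta\,\mathrm{ep}^\vep}\ge\int(g\cdot f_1+\delta\gamma_1:\nabla_xg)\,d\mu^\vep=\int\tr\Sigma\,d\hat\mu^\vep+O(\vep).
\]
For the equality, write $g\cdot f_1-\tr\Sigma=L_x\psi$ and use $\int\cL\psi\,d\mu^\vep=0$. Assumption~\ref{ass:ctrl} gives $\int_0^T\tr\Sigma(\Phi_tx)\,dt\ge c$ for all $x$. By stationarity and \eqref{eq:conc}, $T\int\tr\Sigma\,d\hat\mu^\vep\ge c-C\sqrt\vep$. Hence $\mathrm{ep}^\vep\ge c/\delta$. \qed

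\section{Proof of Theorem~\ref{thm:Rn}}\label{app:Rn}

Let $\psi_n(y)=\psi(y/n)$, where $0\le\psi\le1$ is smooth, has compact support and equals one on the unit ball. The growth assumption gives $|L_x\psi_n|\le C\mathbf 1_{\{|y|\ge n\}}$ locally uniformly in $x$.

\emph{(i)} The functions $\rho^\vep(z,y)=\mu^\vep(x_0+\sqrt\vep z,y)$ are bounded in $L^1_{\rm loc}$. They solve elliptic equations whose coefficients converge locally smoothly. Along a subsequence they therefore converge in $C^2_{\rm loc}$ to some $\rho\ge0$ with
\[
L_{x_0}^*\rho+\gamma_1(x_0,y):\nabla_z^2\rho=0,\qquad\sup_z\int\rho(z,y)\,dy\le C .
\]
Let $\rho_t$ be the evolution of $\rho$ under the diffusion with generator $L_{x_0}+\gamma_1(x_0,y):\nabla_z^2$. It is the minimal non-negative solution of the Fokker--Planck equation, so $\rho-\rho_t\ge0$. Test the equation for $\rho-\rho_t$ with $e^{-\sqrt{1+|z|^2}}\psi_n(y)$ and let $n\to\infty$. Gronwall's lemma gives $\rho_t=\rho$.

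Given the path of the $y$-component of this diffusion, the increment of the $z$-component is Gaussian, with covariance between $ct\Id$ and $Ct\Id$. The gradient of its density is bounded by $Ct^{-1/2}$ times a Gaussian density that does not depend on the path. Hence $\int|\nabla_z\rho(z,y)|\,dy\le Ct^{-1/2}$ for all $t>0$.

So $\rho$ does not depend on $z$. It is then a finite invariant measure of the frozen dynamics, and thus a multiple of $\pi(x_0,\cdot)$. In particular $\mu^\vep(x_0,\cdot)=\rho^\vep(0,\cdot)$ converges locally uniformly to this multiple. By tightness the convergence holds in $L^1$. Dividing by $\hat\mu^\vep(x_0)\ge c$ gives the claim.

\emph{(ii)} The function $u=\mu^\vep/\pi$ solves $\cK u+\vep Vu=0$ as in Appendix~\ref{app:weak}, now with locally bounded coefficients. Let $s=m/(m+1)$ and $g(u)=(1+u)^s-1$. This function is concave, and $0\le ug'(u)\le g(u)\le u$. Hence
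\[
-g''(u)\,|\nabla_yu|^2_{\gamma_2}\le-\cK g(u)+\vep|V|u .
\]
Multiply by $\zeta(x)\psi_n(y)\pi$ with $0\le\zeta\in C_c^\infty$, integrate, and move all derivatives in $\cK$ to the test function. For $v=(1+u)^{s/2}$ this gives
\[
\iint\zeta\psi_n|\nabla_yv|^2_{\gamma_2}\,\pi\,dy\,dx\le C\mu^\vep(|y|\ge n)+C_n\vep .
\]
Letting $\vep\to0$ and then $n\to\infty$ shows that $\nabla_yv\to0$ in $L^2_{\rm loc}$.

Fix a ball $\Ball\subset\R^m$, and let $\bar v(x)$ be the mean of $v(x,\cdot)$ over $\Ball$. The exponent $2/s=2+2/m$ is admissible in the Sobolev--Poincar\'e inequality. So $\|v(x,\cdot)-\bar v(x)\|_{L^{2/s}(\Ball)}\to0$ locally in measure. By Jensen's inequality $\bar v^{2/s}\le C(1+\hat\mu^\vep)$ locally in $x$, and the right-hand side is bounded in $L^1_{\rm loc}$. With $\bar u=\bar v^{2/s}-1$, it follows that $\|u(x,\cdot)-\bar u(x)\|_{L^1(\Ball)}\to0$ locally in measure. Finally,
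\begin{align*}
\int|u-\hat\mu^\vep|\,\pi\,dy&\le\iint|u(x,y)-u(x,y')|\,\pi(x,y)\pi(x,y')\,dy\,dy'\\
&\le2\int_\Ball|u-\bar u|\,\pi\,dy+2\int_{\Ball^c}\mu^\vep\,dy+2\hat\mu^\vep(x)\,\mu_x^\av(\Ball^c).
\end{align*}
If $\Ball$ is large, the last two terms are small in $L^1_{\rm loc}(dx)$, uniformly in $\vep$. Thus $\hat\mu^\vep(x)\|\bar\mu_x^\vep-\mu_x^\av\|_\TV\to0$ locally in measure. The claim follows from $\liminf\hat\mu^\vep>0$. \qed

\end{document}
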